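\documentclass[12pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Id}{\operatorname{Id}}
\renewcommand{\sp}{\operatorname{sp}}
\newcommand{\G}{\mathbf{G}_1}

\numberwithin{equation}{section}

\title{Extrinsic symplectic symmetric spaces\\ of codimension $2$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cahen, Gutt, Richard and
Schwachh\"ofer that an extrinsic symplectic symmetric space of
codimension $2$ is flat or has shape operators all of whose products
vanish. A single cubic identity forces the shape operators to commute,
and the two alternatives then come from a $2\times2$ determinant.
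\end{abstract}

\tableofcontents

\section*{Introduction}

A submanifold of Euclidean space is extrinsically symmetric when it is
preserved by the reflection in each of its normal spaces. Such
submanifolds were classified by D.~Ferus \cite{Ferus}. The definition
also makes sense in a symplectic vector space, where it was introduced
by M.~Cahen, S.~Gutt, N.~Richard and L.~Schwachh\"ofer \cite{CGRS}.
Symplectic submanifolds with parallel second fundamental form had been
considered earlier by A.~Parring \cite{Parring}, and T.~Krantz and
L.~Schwachh\"ofer showed that the two notions agree locally \cite{KS}.
For curved ambient spaces see \cite{Krantz}, and the thesis of Richard
quoted there, which we have not been able to consult.

The classification theorem of \cite{CGRS}, Theorem~4.1 of that paper,
concerns codimension $2$. It says that either the space is flat, or its
two shape operators satisfy $C_iC_j=0$ for all $i,j$ and the space is an
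explicit intersection of two quadrics. The only earlier proof known to
us is the original one, which has five stages. After complexifying, an
eigenvalue of maximal modulus is used to show that every element of the
pencil spanned by $C_1,C_2$ is nilpotent. Next come an inclusion between
kernels, the construction of a special element of the pencil, the
vanishing of all squares, and a rank argument for the mixed products.

The proof given here establishes commutativity first. We extract one
cubic identity from the structure equations. Its restriction to a
suitable line gives $[C_1,C_2]=0$, by inspection of a leading
coefficient. What is left of the identity is a homogeneous linear system
of two equations for $C_1^2$ and $C_1C_2$, whose determinant vanishes
identically only in the flat case. Complexification, the preliminary
proof of nilpotency and the discussion of kernels and ranks all
disappear.

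The algebraic setting is that of \cite{CGRS}. So are three elementary
devices: adapting the normal basis to given vectors, arguing by density,
and applying the structure equation to one of its own arguments before
pairing with that argument. The last is used in Lemmas~4.3 and~4.5 of
\cite{CGRS} on special cases of the equation; we use it once, on the
general equation. No lemma or theorem of \cite{CGRS} enters the proof.

Section~\ref{sec:def} fixes the notation. Section~\ref{sec:graphs}
identifies the submanifolds which occur in the conclusion, so that we
need not quote their description from \cite{CGRS}. The classification
itself consists of the cubic identity, derived in
section~\ref{sec:cubic}, and its solution in section~\ref{sec:codim2}.

\section{Definitions and notation}\label{sec:def}

Write $(\RR^{2n+2},\Omega)$ as an orthogonal sum $V\oplus N$ of
symplectic subspaces, with $V=\RR^{2n}$ and $N=\RR^2$. Let $\omega$ be
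the restriction of $\Omega$ to $V$, and let $\{f_1,f_2\}$ be a basis of
$N$ with $\Omega(f_1,f_2)=1$.

An embedded symplectic submanifold $M$ is an \emph{extrinsic symplectic
symmetric space} if, for each $m\in M$, it is stable under the affine map
$S_m$ which fixes $m$ and has linear part $-\Id$ on $T_mM$ and $\Id$ on
$(T_mM)^\perp$. The curvature of the induced connection is given in terms
of the second fundamental form $\alpha$ by the Gauss equation
\begin{equation}\label{eq:gauss}
R(x,y,z,t)=\Omega(\alpha(y,z),\alpha(x,t))-\Omega(\alpha(x,z),\alpha(y,t)).
\end{equation}

For $P\in\sp(n)=\sp(V,\omega)$ the form $\omega(Px,y)=-\omega(x,Py)$ is
symmetric, so $P$ is determined by the quadratic form $\omega(Pz,z)$. For
$P,Q\in\sp(n)$ one has
\begin{equation}\label{eq:PQ}
\omega(PQz,z)=\omega(Pz,Qz),\qquad \omega([P,Q]z,z)=2\,\omega(Pz,Qz).
\end{equation}

Let $A=C_1$ and $B=C_2$ be two elements of $\sp(n)$. They define a linear
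map $\Lambda:V\to\sp(n+1)$ by
\begin{equation}\label{eq:Lambda}
\Lambda(x)f_i=C_ix,\qquad
\Lambda(x)y=\alpha(x,y):=\omega(Bx,y)f_1-\omega(Ax,y)f_2
\qquad (x,y\in V).
\end{equation}
Let $\G$ be the group of affine symplectic transformations generated by
the flows of the vector fields $m\mapsto\Lambda(v)m+v$, for $v\in V$. The
\emph{space corresponding to $\Lambda$} is the orbit $\G(0)$.

The restriction of $[\Lambda(x),\Lambda(y)]$ to $V$ is the element
$D(x,y)$ of $\sp(n)$ given by
\begin{equation}\label{eq:D}
D(x,y)z=\omega(By,z)Ax-\omega(Ay,z)Bx-\omega(Bx,z)Ay+\omega(Ax,z)By.
\end{equation}
The \emph{structure equations} require that, for $C\in\{A,B\}$ and all
$x,y\in V$,
\begin{equation}\label{eq:structure}
\begin{split}
[C,D(x,y)]={}&\bigl(\omega(By,Cx)-\omega(Bx,Cy)\bigr)A\\
&-\bigl(\omega(Ay,Cx)-\omega(Ax,Cy)\bigr)B.
\end{split}
\end{equation}
These are the relations (1.24) of \cite{CGRS}, written out in
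codimension $2$, and they are the hypothesis of the theorem. Their
geometric meaning, which we shall not need, is explained in
\cite[section~1]{CGRS}: up to an affine symplectic transformation, every
connected extrinsic symplectic symmetric space of codimension $2$
corresponds to a solution, and $A,B$ are its shape operators at the
origin.

Equation \eqref{eq:structure} is linear in $C$, and for fixed $C$ both
sides are bilinear and alternating in $(A,B)$. We may therefore
\emph{rotate the basis}, that is, replace $(A,B)$ by
\[
(\cos\theta\,A+\sin\theta\,B,\ -\sin\theta\,A+\cos\theta\,B)
\]
and $(f_1,f_2)$ in the same way. This preserves $\Lambda$ and the
structure equations.

\section{A family of quadratic graphs}\label{sec:graphs}

Consider the graph
$\Sigma=\{(x,u)\in V\oplus N \mid u=\frac12\alpha(x,x)\}$. By
\eqref{eq:Lambda},
\begin{equation}\label{eq:Sigma}
\Sigma=\{(x,u)\mid \tfrac12\,\Omega(x,C_ix)-\Omega(f_i,u)=0,\ i=1,2\}.
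\end{equation}
When all $C_iC_j$ vanish, this is the space of
\cite[Theorem~3.3]{CGRS} with the constants $B_{ij}^k$ of that theorem
equal to zero.

\begin{proposition}\label{prop:graph}
Assume that $C_1,C_2$ are linearly dependent, or that $C_iC_j=0$ for all
$i,j$. Then $\G(0)=\Sigma$, and $\Sigma$ is an extrinsic symplectic
symmetric space. In the first case it is flat.
\end{proposition}

\begin{proof}
Let $(x,u)\in\Sigma$. Write $u=u^1f_1+u^2f_2$ and $C_u=u^1A+u^2B$. Then
\[
AC_u=BC_u=0.
\]
This is clear in the second case. In the first, rotate the basis so that
$B=0$; then $\alpha$ takes its values in $\RR f_2$, so $C_u=0$.

It follows that $\alpha(x,C_uv)=0$ for all $v\in V$, and that $C_u^2=0$.
The vector field $m\mapsto\Lambda(v)m+v$ therefore takes at $(x,u)$ the
value
\[
\bigl(v+C_uv,\ \alpha(x,v)\bigr)=\bigl(h,\alpha(x,h)\bigr),
\qquad h=(\Id+C_u)v.
\]
As $\Id+C_u$ is invertible, these values are exactly the tangent vectors
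to $\Sigma$ at $(x,u)$. Since $\Sigma$ is closed, $\G$ preserves it, with
open orbits. Since $\Sigma$ is connected, it is a single orbit.

At the origin the tangent space is $V$, and $S_0(x,u)=(-x,u)$ preserves
$\Sigma$. Transporting these two facts by $\G$ shows that $\Sigma$ is an
extrinsic symplectic symmetric space. Its second fundamental form at the
origin is $\alpha$. In the first case $\alpha$ takes its values in a
line, so the curvature \eqref{eq:gauss} vanishes at the origin, hence
everywhere.
\end{proof}

\section{A cubic equation on the shape operators}\label{sec:cubic}

We introduce three quadratic forms on $V$:
\[
a(z)=\omega(Az,z),\qquad b(z)=\omega(Bz,z),\qquad c(z)=\omega(Az,Bz).
\]
The form $c$ does not change when the basis is rotated.

Take $C=A$ and $y=z$ in \eqref{eq:structure}, apply both sides to $z$
and pair the result with $z$. By \eqref{eq:PQ} and \eqref{eq:D} the left
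hand side gives
\[
2\,\omega(Az,D(x,z)z)
=2b(z)\,\omega(Az,Ax)-2a(z)\,\omega(Az,Bx)+2c(z)\,\omega(Az,x),
\]
and the right hand side gives
\[
a(z)\bigl(\omega(Bz,Ax)+\omega(Az,Bx)\bigr)-2b(z)\,\omega(Az,Ax).
\]
These agree for every $x$. Using $\omega(\,\cdot\,,Px)=-\omega(P\,\cdot\,,x)$
for $P=A,B$, we obtain:

\begin{lemma}
If $A,B$ satisfy the structure equations, then for all $z\in V$
\begin{equation}\label{eq:cubic}
4b(z)\,A^2z=a(z)\,(AB+3BA)z+2c(z)\,Az.
\end{equation}
The same identity holds after any rotation of the basis.
\end{lemma}

\section{The classification in codimension $2$}\label{sec:codim2}

\begin{theorem}[{\cite[Theorem~4.1]{CGRS}}]\label{thm:main}
Let $C_1,C_2\in\sp(n)$ satisfy the structure equations
\eqref{eq:structure}, and define $\Lambda$ by \eqref{eq:Lambda}.
\begin{enumerate}
\item If $C_1,C_2$ are linearly dependent, the space corresponding to
$\Lambda$ is a flat extrinsic symplectic symmetric space.
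\item Otherwise $C_iC_j=0$ for all $i,j$, and the space corresponding to
$\Lambda$ is the extrinsic symplectic symmetric space \eqref{eq:Sigma}.
\end{enumerate}
\end{theorem}

We begin with commutativity. In geometric terms this is the vanishing of
the Ricci tensor (compare \cite[Lemma~1.8]{CGRS}).

\begin{lemma}\label{lem:commute}
The structure equations imply $c=0$ and $AB=BA$.
\end{lemma}

\begin{proof}
Suppose $c(z)\neq0$ for some $z$, and rotate the basis so that $a(z)=0$.
The vector $w=Az$ is not zero, because $c(z)=\omega(w,Bz)$. Equation
\eqref{eq:cubic} reads $2b(z)Aw=c(z)w$. Hence $b(z)\neq0$, and
$Aw=\lambda w$ with $\lambda\neq0$.

Consider the line $z_t=z+tw$ and the non-zero polynomial
$\beta(t)=b(z_t)$. Since $\omega(w,z_t)=a(z)=0$ and
$\beta'(t)=2\,\omega(Bz_t,w)$, we have
\[
Az_t=(1+\lambda t)\,w,\qquad a(z_t)=0,\qquad
2c(z_t)=-(1+\lambda t)\,\beta'(t).
\]
Substituting $z_t$ in \eqref{eq:cubic} and cancelling $(1+\lambda t)w$
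gives the polynomial identity
\[
4\lambda\,\beta(t)+(1+\lambda t)\,\beta'(t)=0.
\]
If $\beta_dt^d$ is the leading term of $\beta$, the coefficient of $t^d$
on the left is $(4+d)\lambda\beta_d\neq0$, a contradiction. Thus $c=0$,
and $[A,B]=0$ by \eqref{eq:PQ}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:graph}, it is enough to show that all products
vanish when $A,B$ are linearly independent.

Lemma~\ref{lem:commute} reduces \eqref{eq:cubic} to
\[
b(z)\,A^2z=a(z)\,ABz.
\]
The bilinear forms $\sigma(x,y)=\omega(A^2x,y)$ and
$\tau(x,y)=\omega(ABx,y)$ are skew-symmetric, since \eqref{eq:PQ} gives
$\sigma(z,z)=0$ and $\tau(z,z)=c(z)=0$. Pairing the reduced identity at
$z=x$ with $y$, and at $z=y$ with $x$, we therefore get
\begin{align*}
b(x)\,\sigma(x,y)&=a(x)\,\tau(x,y),\\
b(y)\,\sigma(x,y)&=a(y)\,\tau(x,y).
\end{align*}
The determinant of this system is $a(x)b(y)-a(y)b(x)$. It is a non-zero
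polynomial on $V\times V$, because $a$ and $b$ are linearly independent.
So $\sigma$ and $\tau$ vanish on a dense set, hence identically, and
\[
A^2=0,\qquad AB=BA=0.
\]
The rotation $(A,B)\mapsto(B,-A)$ gives $B^2=0$ as well.
\end{proof}

\end{document}
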